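# Large deviations of multiradial SLE₀₊ in sharp Hölder topologies, from arbitrary starting points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Large deviation principles (LDPs) for multiradial SLE$_\kappa$ as $\kappa\to0$ are known in the uniform topology, for distinct starting points. We prove the infinite-time LDP in the $\alpha$-Hölder norm for every $\alpha<1$, with weight $e^{nt}(1+t)^{-\lambda}$ for every $\lambda>0$. It therefore also holds in $p$-variation for every $p>1$. These ranges of $\alpha$, $\lambda$ and $p$ are sharp. The starting points may coincide and may depend on $\kappa$, and the repulsion strength and spiralling rate are arbitrary.

## 1. Introduction

### 1.1 Setting

Fix $n\ge1$, $a>0$ and $\mu\in\mathbb R$. On $\mathbb C^n$, $|\cdot|$ is the maximum norm and $|\cdot|_2$ is the Euclidean norm. Let
$$A=\{x\in\mathbb R^n: x^1\le\dots\le x^n\le x^{n+1}:=x^1+2\pi\},\qquad \operatorname{gap}(x)=\min_j(x^{j+1}-x^j).$$
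Put $A^\circ=\{x\in A:\operatorname{gap}(x)>0\}$. For $x\in A^\circ$ define
$$b^j(x)=\mu+a\sum_{k\ne j}\cot\frac{x^j-x^k}{2}.$$

Let $x\in A$, and let $w:[0,\infty)\to\mathbb R^n$ be continuous with $w_0=0$. A *solution for $(x,w)$* is a continuous path $\theta$ with $\theta_0=x$, $\theta_t\in A^\circ$ for $t>0$, and
$$\theta_t-\theta_s=\int_s^tb(\theta_u)\,du+w_t-w_s,\qquad 0<s<t. \tag{1}$$
When $w=\sqrt\kappa B$ for a standard $n$-dimensional Brownian motion $B$, this is Dyson Brownian motion on the circle.

A continuous path $\theta$ drives the Loewner equation in the upper half-plane $\mathbb H$:
$$\partial_th_t(z)=\sum_{k=1}^n\cot\frac{h_t(z)-\theta^k_t}{2},\qquad h_0(z)=z .$$
Let $T_z$ be the lifetime of $z$, let $H_t=\{z\in\mathbb H:T_z>t\}$, and let $f_t=h_t^{-1}:\mathbb H\to H_t$. The formula $g_t(e^{iz})=e^{ih_t(z)}$ gives the multiradial Loewner chain in the common parametrization. It maps $D_t=e^{iH_t}\cup\{0\}$ conformally onto $\mathbb D$, with $g_t(0)=0$ and $g_t'(0)=e^{nt}$.

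The *trace* $\gamma$ of $\theta$ and its lift $\eta$ are
$$\eta^j_t=\lim_{y\downarrow0}f_t(\theta^j_t+iy),\qquad \gamma^j_t=e^{i\eta^j_t},$$
when these limits exist. We call the trace a *simple multichord* if:

- it is continuous and tends to $0$ as $t\to\infty$;
- $(j,t)\mapsto\gamma^j_t$ maps $\{1,\dots,n\}\times(0,\infty)$ injectively into $\mathbb D$;
- $D_t=\mathbb D\setminus\bigcup_j\gamma^j[0,t]$ for every $t$.

*Multiradial SLE$_\kappa$* [HL] is the trace for $w=\sqrt\kappa B$, $a=2$, $\mu=0$ and $x\in A^\circ$. Taking $\mu\neq0$ adds a spiral.

The energy of a driver is
$$J_x(\theta)=\frac12\int_0^\infty|\dot\theta_t-b(\theta_t)|_2^2\,dt$$
if $\theta_0=x$ and, on $(0,\infty)$, $\theta$ is locally absolutely continuous with values in $A^\circ$. Otherwise $J_x(\theta)=\infty$. All LDPs below are as $\kappa\downarrow0$, with speed $1/\kappa$.

### 1.2 Previous results

Abuzaid, Healey and Peltola proved a finite-time LDP for Dyson Brownian motion on the circle [AHP1, Theorem 1.3]. From it they deduced a finite-time LDP for multiradial SLE in the Hausdorff metric [AHP1, Theorem 1.14].

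The best results for the curves that I know of are the following two.

- The same authors [AHP2, Theorem 1.1] proved the infinite-time LDP for the uniform distance $\sup_t|\gamma_t-\tilde\gamma_t|$, in the common parametrization.
- Chen, Huang and Wu [CHW, Theorem 1.4] proved the infinite-time LDP with spiral. They also use the uniform distance, with each curve parametrized by its own capacity.

Both results assume $a=2$ and fixed, distinct starting points. Both build on the single-curve LDP of Abuzaid and Peltola [AP], which followed work of Peltola and Wang [PW] and of Guskov [G]. The curve topologies in these three papers are also uniform or weaker.

For fixed $\kappa$, the Hölder and $p$-variation regularity of SLE are known [JL, FT]. The regularity of finite-energy curves was studied in [FS].

### 1.3 New results

A capacity-parametrized curve moves a distance of order $\sqrt t$ in its first $t$ units of time. We therefore measure time increments with the clock $\tau(t)=t+\sqrt t$. For $\gamma:[0,\infty)\to\mathbb C^n$ put
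$$\|\gamma\|_{\alpha,\lambda}=\sup_{t\ge0}\frac{e^{nt}}{(1+t)^\lambda}|\gamma_t|+\sup_{0\le s<t\le s+1}\frac{e^{nt}}{(1+t)^{\lambda}}\,\frac{|\gamma_t-\gamma_s|}{(\tau(t)-\tau(s))^\alpha}.$$
Let $\mathcal X_{\alpha,\lambda}$ be the Banach space on which this norm is finite. On compact subintervals of $(0,\infty)$ the norm controls the usual $\alpha$-Hölder norm.

Let $\mathcal Y_\lambda$ be the space of continuous paths $v$ in $\mathbb C^n$ with
$$\|v\|_\lambda=\sup_{t\geq 0}\,(1+t)^{-1/2-\lambda}|v_t|<\infty.$$

**Theorem 1.** *Let $\alpha\in(0,1)$ and $\lambda>0$. There are $\kappa_0,c,R_0>0$, depending only on $n,a,\mu,\alpha,\lambda$, such that the following hold.*

*(a) Let $0<\kappa\le\kappa_0$ and $x\in A$. Almost surely there is a unique solution $\theta^\kappa$ for $(x,\sqrt\kappa B)$, and its trace $\gamma^\kappa$ is a simple multichord. Moreover,*
$$\mathbb P\big(\|\gamma^\kappa\|_{\alpha,\lambda}>R\big)\le 27\,R^{-c/\kappa}\qquad\text{for all }R\ge R_0 .$$

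*(b) Let $x_\kappa\to x$ in $A$. The traces $\gamma^\kappa$ started from $x_\kappa$ satisfy the LDP in $\mathcal X_{\alpha,\lambda}$ with good rate function*
$$I_x(\gamma)=\inf\{J_x(\theta):\theta\text{ has trace }\gamma\}.$$
*Every $\theta$ with $J_x(\theta)<\infty$ has a trace, which is a simple multichord.*

*(c) In the setting of (b), the triples*
$$\big(\theta^\kappa_t-\mu t,\ \ \eta^\kappa_t-(\mu+in)t,\ \ \gamma^\kappa_t\big)_{t\ge0}$$
*satisfy the LDP in $\mathcal Y_\lambda\times\mathcal Y_\lambda\times\mathcal X_{\alpha,\lambda}$. The good rate function equals $J_x(\theta)$ at the triple generated by $\theta$, and $\infty$ at all other triples.*

In (c), scalars are subtracted from every coordinate. The second component records the winding of the curves around the origin.

For $p\geq 1$, the $p$-variation norm of a path on $[0,\infty]$ is
$$\sup_t|\gamma_t|+\sup_{t_0<\dots<t_m}\Big(\sum_l|\gamma_{t_{l+1}}-\gamma_{t_l}|^p\Big)^{1/p}.$$

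**Corollary 2.** *For every $p>1$, the LDP of Theorem 1(b) holds in the $p$-variation norm on $[0,\infty]$. It also holds in this norm when each curve is parametrized by its own capacity, with the rate function obtained from $I_x$ by contraction.*

**Proposition 3 (sharpness).** *For all sufficiently small $\kappa>0$ the following hold.*

*(i) Let $\gamma^\kappa$ and the zero-energy trace $\gamma^0$ both start from $x\in A$. Then*
$$\mathbb P\Big(\sup_te^{nt}|\gamma^\kappa_t-\gamma^0_t|<\tfrac14\Big)=0.$$
*Thus the LDP lower bound fails for $\lambda=0$.*

*(ii) Multiradial SLE$_\kappa$ almost surely has infinite $1$-variation and lies in no space $\mathcal X_{1,\lambda}$. Thus $p=1$ and $\alpha=1$ are impossible.*

Theorem 1 implies [AHP1, Theorems 1.3 and 1.14] and [AHP2, Theorem 1.1]. Corollary 2 strengthens the topology of [CHW, Theorem 1.4]. There are three improvements.

1. **Regularity.** The uniform topology is replaced by the sharp range of Hölder and variation topologies. To my knowledge this is new even for $n=1$. By Young's integration theory, it yields LDPs for all iterated integrals of the curves, which are in general not continuous in the uniform topology.
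2. **The endpoint.** The uniform distance sees little of the curves at large times. Our norm resolves them at their true scale $e^{-nt}$, up to an arbitrarily small power of $t$. Part (c) also controls their winding.
3. **Initial data and parameters.** Any number of curves may start at the same point, or merge at any speed as $\kappa\to0$. Every repulsion strength $a>0$ is allowed.

We treat the cotangent interaction only, and not the general Dyson-type potentials of [AHP1].

### 1.4 Method

We use no change of measure and no escape estimates. Instead we construct closed sets of noises on which the map from noise to curves is continuous into $\mathcal X_{\alpha,\lambda}$. For a noise in such a set, at every time most scales are quiet. At a quiet scale the particles are well separated, and the Loewner map near a tip is almost that of a straight slit. At any other scale, Koebe's theorem limits the loss to a constant factor.

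Several ingredients are adapted from elsewhere. The passage from derivative bounds to curves follows [RS, JL]. Comparison with a straight slit by compactness is in the spirit of [MR]. The sorting argument in Lemma 5 comes from the theory of consensus dynamics [HT]. Inequality (6) is the logarithmic barrier inequality of convex optimization.

**Notation.** Put $r_t=\min(\sqrt t,1)$ and $N=2n+1$. Constants $c,C>0$ may change from line to line. They depend only on $n,a,\mu$, and on the parameter $\delta$ once it is introduced.

## 2. A multiscale bound for the noise

Fix $\lambda>0$. Let $W$ be the space of continuous $w:[0,\infty)\to\mathbb R^n$ with $w_0=0$ and $|w_t|=o(t^{1/2+\lambda})$ as $t\to\infty$, with norm $\|\cdot\|_\lambda$. It is a separable Banach space carrying Wiener measure.

By Schilder's theorem for Gaussian measures on separable Banach spaces [DS, §3.4], $\sqrt\kappa B$ satisfies the LDP in $W$ with good rate function
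$$E(w)=\tfrac12\int_0^\infty|\dot w_t|_2^2\,dt.$$
Here $E(w)=\infty$ if $w$ is not locally absolutely continuous.

Extend $w$ by $0$ to negative times. For $t\ge0$, $r>0$ and $0<y\le1$ define
$$\omega_w(t,r)=\sup_{u,v\in[t-r^2,t]}|w_u-w_v|,\qquad S_w(t,y)=\int_y^2\omega_w(t,r)\,\frac{dr}{r^2},\qquad \ell(t,y)=\log\frac{2+t}{y}.$$
Since $\omega_w$ is nondecreasing in $r$, integration over $[y,2y]$ gives
$$\omega_w(t,y)\le2y\,S_w(t,y).\tag{2}$$

For $\varepsilon\in(0,1)$ and $M\ge1$ let
$$G(\varepsilon,M)=\{w\in W:\ S_w(t,y)\le M+\varepsilon\,\ell(t,y)\ \text{ for all }t\ge0,\ 0<y\le1\}.$$
This set is closed, by Fatou's lemma.

**Lemma 4.** *There is $c_1=c_1(n)>0$ such that, for $\kappa\le c_1\varepsilon^2$,*
$$\mathbb P\big(\sqrt\kappa B\notin G(\varepsilon,M)\big)\le27\,e^{-c_1\varepsilon M/\kappa}.$$
*Moreover, $E(w)<c_1\varepsilon M$ implies $w\in G(\varepsilon,M)$.*

*Proof.* Fix integers $m,k\ge0$ and put $t'=k4^{-m}$. For $-2\le l<m$, let $\xi_l$ be $2^l$ times the oscillation of $B$ on $[t'-4^{-l},t'-4^{-l-1}]$. Let $\xi_m=2^m\omega_B(t',2^{-m})$.

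These $m+3$ variables are independent. Each is stochastically dominated by $\omega_B(1,1)$, which has Gaussian tails. So there is $c_0=c_0(n)>0$ with $\mathbb Ee^{c_0\xi_l^2}\le2$. Put $V_{m,k}=\sum_l\xi_l^2$ and
$$Q=\sum_{m,k\ge0}4^{-m}(1+k)^{-2}e^{c_0V_{m,k}}.$$
Then $Q\ge1$ and $\mathbb EQ\le16\pi^2/6<27$.

Given $(t,y)$, let $m\ge0$ be the least integer with $2^{-m}\le y$, and let $k=\lceil4^mt\rceil$. If $-1\le p\le m-1$ and $2^{-p-1}\le r\le2^{-p}$, then
$$\omega_B(t,r)\le\omega_B(t',2^{-(p-1)})\le\sum_{l=p-1}^m2^{-l}\xi_l .$$
The integral of $r^{-2}$ over this range of $r$ is $2^p$. Summing over $p$ gives
$$S_B(t,y)\le4\sum_l\xi_l\le4\sqrt{(m+3)V_{m,k}}.$$

Write $\ell=\ell(t,y)$. Since $2^m\le2/y$ and $1+k\le4^m(2+t)$, we have $m+3\le C\ell$ and $c_0V_{m,k}\le\log Q+C\ell$. Hence there is $C_1=C_1(n)$ such that, simultaneously for all $(t,y)$,
$$S_{\sqrt\kappa B}(t,y)\le C_1\sqrt\kappa\,\big(\ell+\sqrt{\ell\log Q}\big)\le\Big(C_1\sqrt\kappa+\frac\varepsilon2\Big)\ell+\frac{C_1^2\kappa}{2\varepsilon}\log Q .$$
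Take $c_1=1/(4C_1^2)$. Markov's inequality for $Q$ gives the first claim.

The LDP lower bound for the open set $G(\varepsilon,M)^c$ now gives $\inf_{G(\varepsilon,M)^c}E\ge c_1\varepsilon M$. This is the second claim. ∎

## 3. The driver as a function of the noise

**Lemma 5.** *If $\theta$ and $\tilde\theta$ are solutions for $(x,w)$ and $(\tilde x,\tilde w)$, then*
$$|\theta_t-\tilde\theta_t|\le|x-\tilde x|+N\sup_{u\le t}|w_u-\tilde w_u|.\tag{3}$$

*Proof.* Put $\Delta=\theta-\tilde\theta$ and $v=w-\tilde w$. For $u>0$ and $j\neq k$, the numbers $\theta^j_u-\theta^k_u$ and $\tilde\theta^j_u-\tilde\theta^k_u$ lie in the same interval, either $(0,2\pi)$ or $(-2\pi,0)$. The function $\cot(\cdot/2)$ is odd, and it is smooth and decreasing on each of these intervals. Therefore
$$b(\theta_u)-b(\tilde\theta_u)=\mathcal L_u\Delta_u,\qquad(\mathcal L_uz)^j=\sum_{k\ne j}c_{jk}(u)(z^k-z^j),$$
where $c_{jk}=c_{kj}\ge0$ are continuous on $(0,\infty)$. Thus $\mathcal L_u$ is a symmetric Markov generator.

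Fix $0<s<t$ and an index $j$. Solve $\dot p_u=-\mathcal L_up_u$ on $[s,t]$, with $p_t$ the $j$th unit vector. For $u\le u'$, the vector $p_u$ is obtained from $p_{u'}$ by a doubly stochastic matrix. In particular $p_u$ is a probability vector. Differentiating the $C^1$ function $\langle p_u,\Delta_u-v_u+v_s\rangle$ gives
$$\Delta^j_t=\langle p_s,\Delta_s\rangle+v^j_t-v^j_s-\int_s^t\langle\dot p_u,v_u-v_s\rangle\,du.\tag{4}$$

Let $p^{(1)}\ge\dots\ge p^{(n)}$ be the sorted coordinates of $p$. They are Lipschitz on $[s,t]$. A doubly stochastic matrix cannot increase the sum of the $m$ largest coordinates of a vector. So $p^{(1)}_u+\dots+p^{(m)}_u$ is monotone in $u$, with values in $[0,1]$. Hence each $p^{(m)}$ has total variation at most $2$.

At a time $u\in(s,t)$ where all the $p^{(m)}$ are differentiable, choose $u_l\downarrow u$ such that one permutation sorts every $p_{u_l}$. This permutation also sorts $p_u$. It follows that $\sum_k|\dot p^k_u|=\sum_m|\dot p^{(m)}_u|$. Therefore
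$$\int_s^t\sum_k|\dot p_u^k|\,du\le2n.$$
Insert this in (4) and let $s\downarrow0$. ∎

Write $b=-\nabla U+\mu\mathbf 1$, where $\mathbf 1=(1,\dots,1)$ and
$$U(x)=-2a\sum_{k<j}\log\sin\frac{x^j-x^k}{2}.$$
The function $U$ is invariant under translation along $\mathbf 1$, and tends to $\infty$ as $\operatorname{gap}(x)\to0$. If $x\in A^\circ$ and $w$ is $C^1$, the local solution satisfies $\frac d{dt}U(\theta_t)\le\frac14|\dot w_t|_2^2$. It therefore exists for all time.

Such pairs $(x,w)$ are dense for locally uniform convergence. By (3), the solution map extends by continuity to all $x\in A$ and all continuous $w$ with $w_0=0$. Call the extension $\Theta(x,w)$. It is a continuous path in $A$. Passing to the limit gives the following properties.

- $\Theta$ satisfies (3).
- If $\theta=\Theta(x,w)$, then $\theta_{s+\cdot}=\Theta(\theta_s,w_{s+\cdot}-w_s)$.
- If $\theta=\Theta(x,w)$, then $\sum_j\theta^j_t=\sum_j(x^j+\mu t+w^j_t)$.
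- $\Theta(x,w)$ is a solution whenever it lies in $A^\circ$ at all positive times.
- Every solution for $(x,w)$ equals $\Theta(x,w)$, by Lemma 5 applied to it and to the approximating solutions.

**Lemma 6.** *For every $x\in A$, the noiseless path $\bar\theta=\Theta(x,0)$ satisfies*
$$\operatorname{gap}(\bar\theta_t)\ge c_2r_t,\qquad\Big|\frac{d}{dt}\bar\theta_t\Big|\le\frac{C}{r_t}\qquad(t>0),\tag{5}$$
*where $c_2=c_2(n,a)>0$.*

*Proof.* The case $n=1$ is trivial. Let $n\ge2$, and suppose first that $x\in A^\circ$. Write $x^{jk}=(x^j-x^k)/2$. Then
$$\langle\nabla U,v\rangle=-a\sum_{k<j}(v^j-v^k)\cot x^{jk},\qquad \nabla^2U(v,v)=\frac a2\sum_{k<j}(v^j-v^k)^2\csc^2x^{jk}.$$
By Cauchy–Schwarz, with $\nu=an(n-1)$,
$$\langle\nabla U,v\rangle^2\le\nu\,\nabla^2U(v,v).\tag{6}$$
So $\Phi(t)=|\nabla U(\bar\theta_t)|_2^2$ satisfies
$$\Phi'=-2\nabla^2U(\nabla U,\nabla U)\le-2\Phi^2/\nu.$$
This gives $\Phi(t)\le\nu/(2t)$.

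The cotangent addition formula gives the identity [HL, Lemma 5.1]
$$\sum_j\sum_{k\ne j}\csc^2x^{jk}=a^{-2}|\nabla U(x)|_2^2+\frac{n(n^2-1)}3 .$$
Hence $\csc^2(\operatorname{gap}(\bar\theta_t)/2)\le C/r_t^2$, which proves the gap bound.

The gap bound extends to $x\in A$ by continuity. So $\bar\theta$ is a solution, and the speed bound follows from $|b|\le C/\operatorname{gap}$. ∎

Now let $\theta=\Theta(x,w)$ and $0<r\le r_t$. Compare $\theta$ with the noiseless path started from $\theta_{t-r^2}$ at time $t-r^2$. By (3) and (5),
$$\operatorname{gap}(\theta_t)\ge c_2r-2N\omega_w(t,r),\qquad|\theta_t-\theta_{t-r^2}|\le Cr+N\omega_w(t,r).\tag{7}$$

If $\operatorname{gap}(\theta_t)=0$ for some $t>0$, then (7) gives $S_w(t,y)\ge\frac{c_2}{2N}\log(r_t/y)$ for all $y<r_t$. Letting $y\downarrow0$, we conclude:
$$\text{if }\varepsilon<\frac{c_2}{2N}\text{ and }w\in G(\varepsilon,M),\text{ then }\Theta(x,w)\text{ is the unique solution for }(x,w).\tag{8}$$

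## 4. The derivative at a tip

### 4.1 Estimates valid for every driver

If $F$ is univalent on $\mathbb H$, the half-plane form of the Koebe–Bieberbach inequality [P, §1.3] is
$$\Big|\operatorname{Im}(z)\,\frac{F''(z)}{F'(z)}-i\Big|\le2.\tag{9}$$
In particular $|F''/F'|\le3/\operatorname{Im}z$.

Suppose that $\operatorname{Im}z\ge y=\operatorname{Im}z_0$ and $|z-z_0|\le Ky$, where $K\ge1$. Join $z_0$ to $z$ by going up to height $2Ky$, then across, then down. Integrating $|F''/F'|$ along this path gives $|F'(z)|\le CK^6|F'(z_0)|$. The set of such $z$ is convex, so
$$|F(z)-F(z_0)|\le CK^7y\,|F'(z_0)|.\tag{10}$$

For $s\le t$ put $f_{s,t}=h_s\circ f_t$, so that $f_t=f_s\circ f_{s,t}$. This is the inverse Loewner map at time $t-s$ for the driver $\theta_{s+\cdot}$. The function $Z_u=f_{t-u,t}(z)$ solves the reverse flow
$$\partial_uZ_u=-\sum_k\cot\frac{Z_u-\theta^k_{t-u}}2,\qquad Z_0=z.\tag{11}$$

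**Lemma 7.** *Let $y=\operatorname{Im}z>0$. Then $\operatorname{Im}f_{s,t}(z)\ge y$ and $|f_t'(z)|\le\coth(y/2)$. If $y\ge r_{t-s}$, then also*
$$|f_{s,t}'(z)|\le e^{2n},\qquad|f_{s,t}(z)-z-in(t-s)|\le4n\,r_{t-s}.$$

*Proof.* By (11), $Y_u=\operatorname{Im}Z_u$ satisfies $\dot Y_u\ge n\tanh(Y_u/2)$. So $Y$ increases, and $\sinh(Y_u/2)\ge\frac y2e^{nu/2}$.

For $\zeta\in\mathbb H$ we have $|\sin\zeta|\ge\sinh(\operatorname{Im}\zeta)$ and $\cot\zeta+i=e^{i\zeta}/\sin\zeta$. Therefore
$$|\partial_u\log Z_u'|\le\frac{2n}{y^2}e^{-nu},\qquad|\partial_uZ_u-in|\le\frac{2n}ye^{-nu/2}.$$
The integrals over $[0,t-s]$ are at most $2nr_{t-s}^2/y^2$ and $4nr_{t-s}^2/y$ respectively. This proves the last two bounds.

Finally, $f_t'(z)=\zeta\psi'(\zeta)/\psi(\zeta)$ with $\psi=g_t^{-1}$ and $\zeta=e^{iz}$. The distortion theorem bounds the modulus of this by $(1+|\zeta|)/(1-|\zeta|)=\coth(y/2)$. ∎

### 4.2 Quiet scales

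Let $\theta=\Theta(x,w)$, fix $j$, and define
$$q(t,y)=y\,\partial_y\log|f_t'(\theta^j_t+iy)|=\operatorname{Re}\Big(iy\,\frac{f_t''}{f_t'}(\theta^j_t+iy)\Big).$$
By (9), $-3\le q\le1$. The extreme value $1$ is that of the slit map $z\mapsto z^2$ above $0$. The next lemma says that it is almost attained at every quiet scale.

**Lemma 8.** *For every $\delta>0$ there is $\Lambda=\Lambda(n,a,\mu,\delta)\ge2$ such that, for all $x\in A$, all $w$ and $j$, and all $t,y>0$,*
$$\Lambda y\le r_t\quad\text{and}\quad\omega_w(t,\Lambda y)\le y/\Lambda\qquad\Longrightarrow\qquad q(t,y)\ge1-\delta .$$

*Proof.* Fix $L>0$ with $4/(1+4L)<\delta$. Suppose the lemma is false. Then there is a sequence of data $(x,w,j,t,y,\Lambda)$ with $\Lambda\to\infty$ that satisfy both hypotheses and have $q(t,y)<1-\delta$. All limits below are along this sequence. Note that $y\le1/\Lambda\to0$. We may assume $\Lambda^2\ge2L$.

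*Step 1: the rescaled drivers.* Put $R=\Lambda y\le r_t$. Let $\bar\theta$ be the noiseless path started from $\theta_{t-R^2}$ at time $t-R^2$. By (3),
$$|\theta-\bar\theta|\le Ny/\Lambda\quad\text{on }[t-R^2,t].$$
The interval $[t-Ly^2,t]$ is contained in $[t-R^2/2,t]$. On it, by (5), $\bar\theta$ has gap at least $cR$ and speed at most $C/R$.

Define
$$v^k_u=\frac{\theta^k_{t-uy^2}-\theta^j_t}{y},\qquad0\le u\le L.$$
Uniformly in $u$ we obtain
$$|v^j_u|\le\frac{CL+2N}{\Lambda}\to0,\qquad\operatorname{dist}\Big(v^k_u,\frac{2\pi}y\mathbb Z\Big)\ge c\Lambda-o(1)\to\infty\quad(k\ne j).\tag{12}$$

*Step 2: the rescaled flow.* Put
$$\zeta_u(z)=\frac{f_{t-uy^2,t}(\theta^j_t+yz)-\theta^j_t}{y}.$$
By (11),
$$\partial_u\zeta_u=-\sum_ky\cot\frac{y(\zeta_u-v^k_u)}2,\qquad\zeta_0(z)=z .$$
For all complex $z$ we have $|\cot(z/2)|\le C(1+1/\operatorname{dist}(z,2\pi\mathbb Z))$. By (12), the terms with $k\ne j$ therefore tend to $0$, and the vector field tends to $-2/\zeta$. The convergence is uniform for $u\in[0,L]$ and $\zeta$ in compact subsets of $\mathbb H$.

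The limiting equation has the solution $\sqrt{z^2-4u}$, which stays in $\mathbb H$. By Gronwall's inequality,
$$\zeta_L(z)\to\varphi(z):=\sqrt{z^2-4L}$$
locally uniformly on $\mathbb H$. The maps are holomorphic, so their derivatives converge too.

*Step 3: the earlier part of the chain.* We have $f_t(\theta^j_t+yz)=F(\zeta_L(z))$, where $F(\zeta)=f_{t-Ly^2}(\theta^j_t+y\zeta)$ is univalent on $\mathbb H$. The chain rule and (9) give
$$q(t,y)\ge\operatorname{Re}\frac{i\zeta_L''(i)}{\zeta_L'(i)}-\frac{3|\zeta_L'(i)|}{\operatorname{Im}\zeta_L(i)} .$$
A direct computation gives
$$\frac{i\varphi''(i)}{\varphi'(i)}=1-\frac1{1+4L},\qquad\frac{|\varphi'(i)|}{\operatorname{Im}\varphi(i)}=\frac1{1+4L}.$$
So $\liminf q(t,y)\ge1-4/(1+4L)>1-\delta$, a contradiction. ∎

From now on fix $\delta\in(0,1/4)$ and take $\Lambda$ from Lemma 8. Set
$$\varepsilon=\min\Big(\frac\delta{4\Lambda^2},\frac{c_2}{4N}\Big),\qquad G_M=G(\varepsilon,M).$$
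Since $M\ge1$, constant factors can be absorbed into factors of the form $e^{CM}$.

**Proposition 9.** *Let $x\in A$, $w\in G_M$ and $\theta=\Theta(x,w)$. For all $j$, $t\ge0$ and $0<y\le1$,*
$$|f_t'(\theta^j_t+iy)|\le e^{CM}\,\frac y{y+r_t}\,\Big(\frac{2+t}y\Big)^{2\delta}.\tag{13}$$

*Proof.* For $y\ge r_t$ this follows from Lemma 7. Let $y<r_t$.

We always have $1-q\le4$. For $\rho\le r_t/\Lambda$, Lemma 8 gives
$$1-q(t,\rho)\le\delta+4\Lambda\,\frac{\omega_w(t,\Lambda\rho)}\rho ,$$
because the last term exceeds $4$ whenever Lemma 8 does not apply. Integrating, we get
$$\log\frac{r_t\,|f_t'(\theta^j_t+iy)|}{y\,|f_t'(\theta^j_t+ir_t)|}=\int_y^{r_t}(1-q(t,\rho))\frac{d\rho}\rho\le4\log\Lambda+\delta\log\frac1y+4\Lambda^2S_w(t,y).$$
By the choice of $\varepsilon$, the right side is at most $CM+2\delta\,\ell(t,y)$. By Lemma 7, $|f_t'(\theta^j_t+ir_t)|\le e^{2n}$. This gives (13). ∎

## 5. The curves

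**Proposition 10.** *Let $x\in A$ and $w\in G_M$. Then $\theta=\Theta(x,w)$ has a trace, and*
$$|\eta_t-\eta_s|\le e^{CM}(2+t)^{3\delta}(\tau(t)-\tau(s))^{1-3\delta}\qquad(0\le s<t\le s+1),\tag{14}$$
$$|\eta_t-\theta_t-int|\le CM+12\delta\log(2+t),\tag{15}$$
$$\|\gamma\|_{1-3\delta,\,15\delta}\le e^{CM}.\tag{16}$$
*The map $(x,w)\mapsto\eta$ is continuous on $A\times G_M$, for locally uniform convergence of $\eta$.*

*Proof.* Integrating (13) shows that $\eta^j_t$ exists and that, for $0<y\le1$,
$$|\eta^j_t-f_t(\theta^j_t+iy)|\le e^{CM}\frac{y^2}{y+r_t}\Big(\frac{2+t}y\Big)^{2\delta}.\tag{17}$$

*Proof of (14).* Let $y=\sqrt{t-s}$, so that $y\le r_t\le y+r_s$. Put
$$z_0=\theta^j_s+iy,\qquad z=f_{s,t}(\theta^j_t+iy).$$
By Lemma 7, (7) and (2), we have $\operatorname{Im}z\ge y$ and
$$|z-z_0|\le5ny+|\theta_t-\theta_s|\le Cy(1+S_w(t,y))\le Ky,\qquad K=CM\,\ell(t,y)\geq 1.$$
Also $K^7\le e^{CM}e^{\delta\ell(t,y)}$.

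Since $f_t(\theta^j_t+iy)=f_s(z)$, we have
$$|\eta^j_t-\eta^j_s|\le|\eta^j_t-f_t(\theta^j_t+iy)|+|f_s(z)-f_s(z_0)|+|f_s(z_0)-\eta^j_s|.$$
Bound the outer terms by (17), and the middle term by (10) and (13). The result is
$$|\eta^j_t-\eta^j_s|\le e^{CM}\frac{y^2}{r_t}\Big(\frac{2+t}y\Big)^{3\delta}.$$
The number $d=y^2/r_t$ satisfies $d\le y$ and $d\le2(\tau(t)-\tau(s))$. This proves (14).

*Proof of (15).* By Lemma 7, $|f_t(\theta^j_t+i)-\theta^j_t-int|\le4n+1$. For $0<y\le1$, Lemma 7 and (13) give
$$|f_t'(\theta^j_t+iy)|\le\min(3/y,\ Ry^{-1/2}),\qquad R=e^{CM}(2+t)^{2\delta}.$$
Splitting the range at $y=R^{-2}$ shows that the integral over $(0,1]$ is at most $2+6\log R$. This proves (15).

*Proof of (16).* By (15),
$$|\gamma^j_t|=e^{-\operatorname{Im}\eta^j_t}\le e^{CM}e^{-nt}(2+t)^{12\delta}.$$
Combine this with (14) and the inequality $|e^{iz}-e^{iz'}|\le|z-z'|\max(|e^{iz}|,|e^{iz'}|)$.

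*Continuity.* For fixed $t$ and $y>0$, the point $f_t(\theta^j_t+iy)$ depends continuously on $(x,w)$. This follows from (3) and (11), since the vector field in (11) is Lipschitz in $Z$ and $\theta$ on $\{\operatorname{Im}Z\ge y\}$. The bound (17) is uniform on $A\times G_M$, so $\eta_t$ is continuous there. The equicontinuity (14) upgrades pointwise convergence in $t$ to locally uniform convergence. ∎

**Proposition 11.** *For $x\in A$ and $w\in G_M$, the trace of $\Theta(x,w)$ is a simple multichord.*

*Proof.* By (16), the trace is continuous and tends to $0$.

*Injectivity.* The shifted noise $w_{s+\cdot}-w_s$ lies in $G_{M+\log(2+s)}$. So Proposition 10 applies to the driver $\theta_{s+\cdot}$, and for $t>s$ the limit
$$\eta^j_{s,t}=\lim_{y\downarrow0}f_{s,t}(\theta^j_t+iy)$$
exists. By (17), $|\eta^j_{s,t}-f_{s,t}(\theta^j_t+iy)|=o(y)$ as $y\downarrow0$. Since $\operatorname{Im}f_{s,t}(\theta^j_t+iy)\ge y$, it follows that $\operatorname{Im}\eta^j_{s,t}>0$. Hence
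$$\eta^j_t=f_s(\eta^j_{s,t})\in H_s\qquad(0\le s<t).$$

On the other hand $\eta^k_s\notin H_s$, since otherwise $h_s(\eta^k_s)=\theta^k_s$ would be real. Thus $\gamma^j_t\in\mathbb D$ for $t>0$, and $\gamma^j_t\ne\gamma^k_s$ for $s<t$ and all $j,k$.

Now fix $t>0$. By (14) for the shifted drivers, $\eta^j_{s,t}\to\theta^j_t$ as $s\uparrow t$. By (8), the numbers $\theta^j_t$ are distinct modulo $2\pi$. So the same is true of the points $\eta^j_{s,t}$ when $s$ is close to $t$. The map $f_s$ is injective and commutes with translation by $2\pi$. Hence $\gamma^1_t,\dots,\gamma^n_t$ are distinct.

*The curves generate the chain.* We adapt the argument of [RS, Theorem 4.1]. Let $\Omega=\mathbb D\setminus\bigcup_j\gamma^j[0,t]$. We have just seen that $D_t\subset\Omega$.

The set $\Omega$ is connected. Indeed, add the arcs $\gamma^j[0,t]$ to $\partial\mathbb D$ one at a time. Each arc meets the previous union in exactly one point, and an arc does not separate the sphere. By Janiszewski's theorem [P, §1.1], no two points of $\Omega$ become separated. It therefore suffices to show that $D_t$ has no boundary point in $\Omega$.

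Suppose it has one. Then there is an open disc $O$, centred at a point $z_0\in H_t$, such that
$$e^{i\overline O}\subset\Omega\qquad\text{and}\qquad\overline O\not\subset H_t.$$
The lifetime $T_z$ is lower semicontinuous. It attains its minimum $s\in(0,t]$ over $\overline O$ at some point $p$.

For $u<s$, the function $\operatorname{Im}h_u$ is positive and harmonic on $O$, and $\operatorname{Im}h_u(z_0)\ge\operatorname{Im}h_t(z_0)>0$. By Harnack's inequality, $\inf_{u<s}\operatorname{Im}h_u(z)>0$ for each $z\in O$. Hence $O\subset H_s$ and $p\in\partial O$.

Let $z\to p$ along a radius of $O$. Since $p\notin H_s$, the limit set of $g_s(e^{iz})$ is a connected subset of $\partial\mathbb D$. Suppose it contains a point $e^{i\xi}$ different from every $e^{i\theta^k_s}$. For $u<s$ close to $s$, the reverse flow started from $\xi$ at time $s$ exists for time $s-u$ and stays real. Then
$$\operatorname{Im}h_u(z)=\operatorname{Im}f_{u,s}(h_s(z))\to0$$
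along a subsequence. This contradicts $p\in H_u$.

The limit set is therefore a single point $e^{i\theta^k_s}$. So the bounded holomorphic function $g_s^{-1}$ tends to $e^{ip}$ along a curve ending at $e^{i\theta^k_s}$. By Lindelöf's theorem, its radial limit there is also $e^{ip}$. That is, $\gamma^k_s=e^{ip}$, which contradicts $e^{ip}\in\Omega$. ∎

## 6. Proofs of the main results

### Proof of Theorem 1

Choose $\delta\in(0,1/4)$ such that
$$\alpha':=1-3\delta>\alpha,\qquad\lambda':=15\delta<\lambda.$$
Let $\varepsilon$ and $G_M$ be as in Section 4, and put $\kappa_0=c_1\varepsilon^2$.

**Part (a).** For $\kappa\le\kappa_0$, Lemma 4 shows that $\sqrt\kappa B\in\bigcup_MG_M$ almost surely. The qualitative assertions follow from (8) and Propositions 10 and 11.

By (16), $\|\gamma\|_{\alpha,\lambda}\le e^{CM}$ on $A\times G_M$. The tail bound is Lemma 4 with $M=(\log R)/C$ and $R_0=e^C$.

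**Continuity.** For $w\in\bigcup_M G_M$, let $\Psi(x,w)$ be the triple in (c) generated by $\Theta(x,w)$. We show that
$$\Psi:A\times G_M\to\mathcal Y_\lambda\times\mathcal Y_\lambda\times\mathcal X_{\alpha,\lambda}$$
is continuous for each $M$.

The path $\Theta(x,0)_t-\mu t$ is bounded, because it lies in $A$ and its coordinate sum is constant. By (3), the first component of $\Psi$ thus takes values in $\mathcal Y_\lambda$ and is Lipschitz.

The second component differs from the first by $\eta_t-\theta_t-int$. This difference depends continuously on $(x,w)$ for locally uniform convergence. By (15), it also does so in $\mathcal Y_\lambda$.

For the third component, let $(x_m,w_m)\to(x,w)$ in $A\times G_M$. By Proposition 10, the differences $\gamma_m-\gamma$ of the traces are bounded in $\mathcal X_{\alpha',\lambda'}$ and tend to $0$ locally uniformly. Fix $T,\rho>0$ and consider the suprema defining $\|\gamma_m-\gamma\|_{\alpha,\lambda}$.

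- Times $t\ge T$ contribute $O((1+T)^{\lambda'-\lambda})$, uniformly in $m$.
- Pairs with $\tau(t)-\tau(s)\le\rho$ contribute $O(\rho^{\alpha'-\alpha})$, uniformly in $m$.
- The remaining contribution tends to $0$ as $m\to\infty$.

Letting $T\to\infty$ and $\rho\to0$ proves continuity. Since the sets $G_M$ are closed, $\Xi^\kappa=\Psi(x_\kappa,\sqrt\kappa B)$ is a Borel random variable for $\kappa\le\kappa_0$.

The rest of the proof is a standard extension of the contraction principle; compare [DZ, §4.2].

**The rate function.** Put
$$\mathcal I(\xi)=\inf\{E(w):E(w)<\infty,\ \Psi(x,w)=\xi\}.$$
By Lemma 4, each compact level set $\{E\le L\}$ lies in some $G_M$, where $\Psi(x,\cdot)$ is continuous. So finite infima are attained, and $\{\mathcal I\le L\}=\Psi(x,\{E\le L\})$ is compact.

If $E(w)<\infty$, then $\theta=\Theta(x,w)$ is a solution by (8), and (1) gives $J_x(\theta)=E(w)$. Conversely, if $J_x(\theta)<\infty$, then $\theta$ is a solution for the finite-energy noise
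$$w_t=\int_0^t(\dot\theta_u-b(\theta_u))\,du.$$
Hence $\theta=\Theta(x,w)$, and its trace is a simple multichord by Proposition 11. Thus $\mathcal I$ is the rate function stated in (c).

**Upper bound.** Let $F$ be closed and fix $M$. For $m\ge1$ set
$$F_m=\{w\in G_M:\ \Psi(x',w)\in F\text{ for some }x'\in A\text{ with }|x'-x|\le1/m\}.$$
By continuity of $\Psi$ and compactness of the set of admissible $x'$, each $F_m$ is closed. The sets $F_m$ decrease to $\{w\in G_M:\Psi(x,w)\in F\}$. Since $E$ has compact level sets,
$$\lim_{m\to\infty}\inf_{F_m}E=\inf_{\bigcap_mF_m}E\ge\inf_F\mathcal I.$$

For small $\kappa$,
$$\mathbb P(\Xi^\kappa\in F)\le\mathbb P(\sqrt\kappa B\in F_m)+\mathbb P(\sqrt\kappa B\notin G_M).$$
Schilder's theorem and Lemma 4 give
$$\limsup_{\kappa\downarrow0}\kappa\log\mathbb P(\Xi^\kappa\in F)\le-\min\Big(\inf_{F_m}E,\ c_1\varepsilon M\Big).$$
Let $m\to\infty$ and then $M\to\infty$ to obtain the bound $-\inf_F\mathcal I$.

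**Lower bound.** Let $O$ be open, and suppose that $E(w)<\infty$ and $\Psi(x,w)\in O$. Choose $M$ with $c_1\varepsilon M>E(w)$, so that $w\in G_M$.

By continuity, there is an open neighbourhood $V$ of $w$ in $W$ such that $\Psi(x_\kappa,V\cap G_M)\subset O$ for all small $\kappa$. Then
$$\mathbb P(\Xi^\kappa\in O)\ge\mathbb P(\sqrt\kappa B\in V)-27e^{-c_1\varepsilon M/\kappa}.$$
By Schilder's theorem the first term is at least $e^{-(E(w)+o(1))/\kappa}$, so the second term is negligible. Optimizing over $w$ gives
$$\liminf_{\kappa\downarrow0}\kappa\log\mathbb P(\Xi^\kappa\in O)\ge-\inf_O\mathcal I.$$

This proves (c). Projection onto the third component proves (b). ∎

### Proof of Corollary 2

The $p$-variation of $\gamma$ on $[k,k+1]$ is at most $2e^{-nk}(2+k)\|\gamma\|_{1/p,1}$. The $p$-variation seminorm is subadditive over adjacent intervals. Setting $\gamma_\infty=0$ and summing over $k$, we see that $\mathcal X_{1/p,1}$ embeds continuously in the $p$-variation space. The contraction principle gives the first assertion.

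For the second assertion, let $\sigma^j(t)$ be minus the logarithm of the conformal radius of $\mathbb D\setminus\gamma^j[0,t]$ at $0$. For a simple multichord, $\sigma^j$ is an increasing homeomorphism of $[0,\infty]$. The reparametrized curve is $\tilde\gamma^j=\gamma^j\circ(\sigma^j)^{-1}$.

Take $1<p'<p$, and suppose that simple multichords $\gamma_m$ converge in $\mathcal X_{1/p',1}$ to a simple multichord $\gamma$. By Carathéodory's kernel theorem, $\sigma^j_m\to\sigma^j$ pointwise. By monotonicity, the inverses converge uniformly on the compact interval $[0,\infty]$. Hence $\tilde\gamma_m\to\tilde\gamma$ uniformly.

Variation is invariant under reparametrization, so the $p'$-variations of the $\tilde\gamma^j_m$ are bounded. For any path $v$ and any partition,
$$\sum_l|v_{t_{l+1}}-v_{t_l}|^p\le(2\sup|v|)^{p-p'}\sum_l|v_{t_{l+1}}-v_{t_l}|^{p'}.$$
Applied to $v=\tilde\gamma_m-\tilde\gamma$, this gives convergence in $p$-variation.

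So, taking $\alpha=1/p'$ and $\lambda=1$, the map $(x,w)\mapsto\tilde\gamma$ is continuous on each $A\times G_M$. The proofs of goodness and of the upper and lower bounds above apply to it unchanged. ∎

### Proof of Proposition 3

(i) By Koebe's one-quarter theorem, $D_t$ contains the disc of radius $e^{-nt}/4$ about $0$. Hence $|\gamma^{0,j}_t|\ge e^{-nt}/4$.

On the event in question, $\gamma^{\kappa,j}_t/\gamma^{0,j}_t$ therefore stays in the open right half-plane, for every $j$. Since $\eta^\kappa_0=\eta^0_0$, continuity gives $|\operatorname{Re}(\eta^\kappa_t-\eta^0_t)|<\pi/2$ for all $t$. By (15), almost surely on this event, $|\theta^\kappa_t-\theta^0_t|=O(\log t)$ as $t\to\infty$. But
$$\sum_j(\theta^{\kappa,j}_t-\theta^{0,j}_t)=\sqrt\kappa\sum_jB^j_t.$$
By the law of the iterated logarithm, this is almost surely not $O(\log t)$.

(ii) This follows from known results. By the construction in [HL], for $\kappa\le4$ each curve of multiradial SLE$_\kappa$ is, near its starting point, absolutely continuous with respect to a single SLE$_\kappa$. By Beffara's theorem [B], it has an initial segment of Hausdorff dimension $1+\kappa/8>1$. It is therefore not rectifiable. Every element of $\mathcal X_{1,\lambda}$ is rectifiable. ∎

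## References

[AHP1] O. Abuzaid, V. O. Healey, E. Peltola, *Large deviations of Dyson Brownian motion on the circle and multiradial SLE₀₊*, arXiv:2407.13762.

[AHP2] O. Abuzaid, V. O. Healey, E. Peltola, *Multiradial Schramm–Loewner evolution: Infinite-time large deviations and transience*, arXiv:2604.13387.

[AP] O. Abuzaid, E. Peltola, *Large deviations of SLE₀₊ variants in the capacity parameterization*, arXiv:2503.02795.

[B] V. Beffara, *The dimension of the SLE curves*, Ann. Probab. 36 (2008).

[CHW] M. Chen, C. Huang, H. Wu, *Multi-time Loewner energy: rate function for large deviation*, arXiv:2602.20642.

[DS] J.-D. Deuschel, D. W. Stroock, *Large Deviations*, Academic Press, 1989.

[DZ] A. Dembo, O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.

[FS] P. K. Friz, A. Shekhar, *On the existence of SLE trace: finite energy drivers and non-constant κ*, Probab. Theory Related Fields 169 (2017).

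[FT] P. K. Friz, H. Tran, *On the regularity of SLE trace*, arXiv:1611.01107.

[G] V. Guskov, *A large deviation principle for the Schramm–Loewner evolution in the uniform topology*, arXiv:2209.00673.

[HL] V. O. Healey, G. F. Lawler, *N-sided radial Schramm–Loewner evolution*, Probab. Theory Related Fields 181 (2021).

[HT] J. M. Hendrickx, J. N. Tsitsiklis, *Convergence of type-symmetric and cut-balanced consensus seeking systems*, IEEE Trans. Automat. Control 58 (2013).

[JL] F. Johansson Viklund, G. F. Lawler, *Optimal Hölder exponent for the SLE path*, Duke Math. J. 159 (2011).

[MR] D. E. Marshall, S. Rohde, *The Loewner differential equation and slit mappings*, J. Amer. Math. Soc. 18 (2005).

[P] Ch. Pommerenke, *Boundary Behaviour of Conformal Maps*, Springer, 1992.

[PW] E. Peltola, Y. Wang, *Large deviations of multichordal SLE₀₊, real rational functions, and zeta-regularized determinants of Laplacians*, J. Eur. Math. Soc. 26 (2024).

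[RS] S. Rohde, O. Schramm, *Basic properties of SLE*, Ann. of Math. 161 (2005).
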